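\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}

\title{Symmetry and uniqueness of equilibria in stationary\\ Mean-Field Games systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a theorem of Gidas--Ni--Nirenberg and Kwong type for the ergodic mean field game on $\R^N$ with Hamiltonian $|p|^\gamma/\gamma$ and aggregating coupling $-m^\alpha$: every solution with bounded density and finite mass is a translate and dilate of one radial ground state. No minimality, stability or bound on the mass is assumed. The result holds in every dimension for all Sobolev subcritical $\alpha$ if $\gamma$ is close to $2$, and for all $\gamma>1$ if $\alpha$ is small. In the plane it also holds in an explicit region, which contains all mass subcritical and mass critical couplings for $2\le\gamma\le3$. For $\gamma\ne2$ the system has no known reduction to a single equation. The proof rests on an integral identity whose weights are built from the radial solution, together with an estimate of the stationary current.
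\medskip

\noindent
{\footnotesize \textbf{AMS-Subject Classification}}. {\footnotesize 35Q89, 35J47, 35B06, 35A02, 49N80}
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the ergodic Mean-Field Games system without potential
\begin{equation}\label{mfg}
\begin{cases}
-\Delta u+\frac1\gamma|\nabla u|^\gamma+\lambda=-m^\alpha\\
-\Delta m-\di(m|\nabla u|^{\gamma-2}\nabla u)=0&\text{on }\R^N,\\
0<\int_{\R^N}m<\infty .
\end{cases}
\end{equation}
Here $N\ge2$, $\gamma>1$, $\gamma'=\frac\gamma{\gamma-1}$, and the coupling is Sobolev subcritical:
\begin{equation}\label{sub}
\alpha>0,\qquad \alpha(N-\gamma')<\gamma'.
\end{equation}
Other positive constants in front of $|\nabla u|^\gamma$ and $m^\alpha$ are removed by multiplying $u$ and $m$ by constants. By an \emph{equilibrium} we mean a solution $(u,m,\lambda)\in C^2(\R^N)\times W^{1,2}_{\rm loc}(\R^N)\times\R$ of \eqref{mfg} with $m$ nonnegative and bounded. Nothing is assumed on $u$ at infinity. Our aim is to find all equilibria.

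Mean-Field Games were introduced in \cite{LL07,HMC}. In \eqref{mfg}, agents control the drift of a Brownian motion and are rewarded for staying in crowded places. This reverses the monotonicity on which the Lasry--Lions uniqueness argument is based. Games of this type were studied by Cirant \cite{C16}. Cesaroni and Cirant \cite{CC} showed that, for $\alpha<\gamma'/N$, the energy minimizers of games with a confining potential concentrate as the viscosity vanishes, and that their rescalings converge along subsequences to equilibria of \eqref{mfg}. For $\alpha=\gamma'/N$ the same system determines the critical mass and the blow-up profile \cite{CKWZ}. For $\alpha>\gamma'/N$ it has solutions of mountain pass type \cite{KTZ}. So \eqref{mfg} plays the role that $-\Delta v+v=v^q$ has in the theory of nonlinear Schr\"odinger equations. That theory relies on two facts: all positive decaying solutions are radial \cite{GNN}, and the radial solution is unique \cite{Kw}. It matters that they concern all solutions, because a blow-up limit of Nash equilibria inherits finite mass but has no reason to minimize the energy.

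For $\gamma=2$ both facts carry over to \eqref{mfg} by the Hopf--Cole transformation. For $\gamma\neq2$ the obstacle is the stationary current $mj$, where
\begin{equation}\label{current}
j=|\nabla u|^{\gamma-2}\nabla u+\frac{\nabla m}{m}.
\end{equation}
The Kolmogorov equation says that $mj$ is divergence free. If $j=0$, as happens for radial solutions, then by \cite{C15} the function $v=m^{1/\gamma'}$ solves, for $\lambda=-1$,
\begin{equation}\label{plap}
-(\gamma')^{\gamma'-1}\di(|\nabla v|^{\gamma'-2}\nabla v)+v^{\gamma'-1}=v^{\gamma'(1+\alpha)-1}.
\end{equation}
Radial ground states of \eqref{plap} are well understood \cite{GST,PS,ST}, and this reduction was used in \cite{LLWW} to study radial equilibria. In general, however, the drift is not a gradient and $j$ depends on it nonlocally. The system is not cooperative, so moving planes do not apply. To our knowledge, no classification of the equilibria of \eqref{mfg} is available for any $\gamma\ne2$.

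Let $(U,Q,-1)$ be the radial equilibrium associated with a positive radial ground state of \eqref{plap} (see Section \ref{s:radial}). Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge2$ and assume one of the following.
\begin{itemize}
\item[(i)] $0<\alpha\le\bar\alpha$ and $|\gamma-2|\le d_0$, where $\bar\alpha$ is any positive number with $(N-2)\bar\alpha<2$, and $d_0>0$ is a suitable constant depending on $N,\bar\alpha$.
\item[(ii)] $\gamma>1$ is arbitrary and $0<\alpha\le\alpha_0$, where $\alpha_0>0$ is a suitable constant depending on $N,\gamma$.
\item[(iii)] $N=2$, $\frac32\le\gamma\le3$ and $0<\alpha\le\frac12\min\{\gamma,\gamma'\}$.
\end{itemize}
Then for every equilibrium of \eqref{mfg} there are $x_0\in\R^N$, $L>0$ and $C\in\R$ such that
\[
u(x)=L^{\gamma'-2}U(L(x-x_0))+C,\qquad m(x)=L^{\gamma'/\alpha}Q(L(x-x_0)),\qquad\lambda=-L^{\gamma'}.
\]
In particular every equilibrium is radially symmetric and has zero current.
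\end{theorem}

The whole range $\alpha\le\gamma'/N$ of \cite{CC,CKWZ} is covered in every dimension when $\gamma$ is close to $2$, and in the plane when $2\le\gamma\le3$. Cases (i) and (ii) do not follow from the limit problems by compactness. There is no a priori bound on the mass, and one has to exclude configurations of arbitrarily many bumps with arbitrarily weak interactions. We do not reach all exponents allowed by \eqref{sub}: outside (i)--(iii) the classification remains open.

As a consequence we identify the objects constructed in \cite{CC,CKWZ}.

\begin{corollary}\label{cor}
Let $N,\gamma,\alpha$ be as in Theorem \ref{main}.
\begin{itemize}
\item[(a)] If $\alpha\ne\gamma'/N$, then for every $M>0$ there is exactly one equilibrium of mass $M$, up to translations and to constants added to $u$.
\item[(b)] If $\alpha=\gamma'/N$, then all equilibria have mass $\int_{\R^N}Q$. This number is the critical mass $M^*$ of \cite{CKWZ} for the Hamiltonian $|p|^\gamma/\gamma$.
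\item[(c)] If $\alpha<\gamma'/N$, then the rescaled solutions $(\bar u_\varepsilon,\bar m_\varepsilon)$ of \cite[Theorem 1.3]{CC} converge as $\varepsilon\to0$ without passing to a subsequence, and the limit is radial.
\end{itemize}
\end{corollary}

We describe the proof. Write $\nabla U(x)=\kappa\,x$ and regard $\kappa$ as a function of the density $Q$. An arbitrary equilibrium is compared with $(U,Q)$ at points of equal density, through the vector field $\nabla u/\kappa-x$. This field is constant precisely for the translates of $(U,Q)$. Combining a weighted Bochner formula with the Pohozaev identity, we show that a quadratic form in its Jacobian, plus a term linear in $j$, has zero integral (Proposition \ref{identity}). The quadratic form is coercive because of subcriticality. To handle the linear term we test the Kolmogorov equation with a function of $m$ and $|\nabla u|$. A function of $m$ alone would produce an error that is singular at the maximum of $Q$, and the dependence on $|\nabla u|$ removes the singularity (Section \ref{s:corr}). The result is a nonnegative function with zero integral. Its vanishing gives symmetry and uniqueness at the same time.

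Several ingredients have precedents for scalar equations. The combination of a Bochner inequality with the Pohozaev identity goes back to Weinberger \cite{W}. Weighted Bochner identities are the basis of \cite{GS}; see also \cite{CFP}. Comparison with a model solution at equal heights was used in \cite{Kr,BQ}, and recently for semilinear equations in \cite{EGM,Sun}. That method depends on a maximum principle for the gradient, which the current destroys. The positivity of the coefficient $\mu$ in Lemma \ref{radial} corresponds to the sign of the function used in \cite{ET,PS} for radial uniqueness. A Pohozaev identity for Mean-Field Games appears in \cite{C16}.

\subsection*{Notation}
We set $d=|\gamma-2|$. For a solution $(u,m,\lambda)$ we write
\[
s=|\nabla u|,\qquad H=\frac{s^\gamma}{\gamma},\qquad \nu=\frac{\nabla u}{s},\qquad z=-j\cdot\nabla u,
\]
where $\nu$ is any fixed unit vector if $s=0$, and
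\[
g=m^\alpha-1,\qquad G=\frac{m^\alpha}{1+\alpha}-1,\qquad P=g-G=\frac{\alpha\, m^\alpha}{1+\alpha}.
\]
Thus $\Delta u=H+g$ when $\lambda=-1$. The norm $|\cdot|$ of a matrix is the Euclidean one. The letter $C$ denotes positive constants that may change from line to line. Results of \cite{CC} are numbered as in its arXiv version.

\section{Some preliminary results}

\subsection{Regularity and basic identities}

\begin{lemma}\label{reg}
Let $(u,m,\lambda)$ solve the two equations in \eqref{mfg}, with $m\ge0$ bounded and $m\not\equiv0$. Then $m>0$, $m\in C^1$, $u\in C^3$, $D^2u$ is bounded, and
\[
|\nabla u|+|\nabla\log m|\le K,
\]
where $K$ depends only on $N$, $\gamma$ and a bound for $\|\lambda+m^\alpha\|_{L^\infty}$.
\end{lemma}

\begin{proof}
The bound on $\nabla u$ is \cite[Theorem 2.5]{CC} for bounded right hand sides, which is based on \cite[Theorem A.1]{LL89}. Hence $\Delta u$ is bounded, and the drift $s^{\gamma-2}\nabla u$ is bounded and uniformly H\"older continuous. The Harnack inequality and the $C^1$ estimates for equations in divergence form \cite[Chapter 8]{GT} give $m>0$, local H\"older continuity of $\nabla m$, and $|\nabla m|\le Km$. The remaining claims follow from the Schauder estimates for $\Delta u=H+\lambda+m^\alpha$.
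\end{proof}

For an equilibrium it follows that $j$ is bounded and that $|u|+|\log m|\le C(1+|x|)$. Moreover $\di(\phi\, mj)=m\,j\cdot\nabla\phi$ for every locally Lipschitz function $\phi$. All integrations by parts will be justified by the next lemma.

\begin{lemma}\label{cut}
Let $m\in L^1(\R^N)$ and let $Y$ be a vector field with $|Y|\le C(1+|x|)m$. If $\di Y$ is a locally integrable function whose negative part is in $L^1(\R^N)$, then $\di Y\in L^1(\R^N)$ and $\int\di Y=0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a radially nonincreasing cutoff function equal to $1$ on $B_1$. Then we have $|\int\zeta(x/R)\di Y|\le C\int_{|x|>R}m\to0$, and we conclude by monotone convergence.
\end{proof}

\begin{lemma}\label{poho}
Assume \eqref{sub}. Every equilibrium satisfies $\lambda<0$ and
\begin{equation}\label{three}
\int mz=0,\qquad \int m\,\Delta u=\int m\,s^\gamma=N\int mP .
\end{equation}
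\end{lemma}

\begin{proof}
We have $m\nabla\Delta u=m\,s^{\gamma-2}D^2u\nabla u+\nabla(mP)$. Therefore
\begin{gather*}
\di(u\,mj)=-mz,\qquad \di(m\nabla u)=m(\Delta u-s^\gamma-z),\\
\di\big(m\,[D^2u\,x-(x\cdot\nabla u)j-Px]\big)=m(\Delta u-NP+z),
\end{gather*}
and \eqref{three} follows from Lemma \ref{cut}. Integrating the first equation against $m$, we get
\[
\lambda\int m=\Big(\frac{N\alpha}{\gamma'(1+\alpha)}-1\Big)\int m^{1+\alpha}<0.\qedhere
\]
\end{proof}

The system is invariant under the scaling in Theorem \ref{main}, so we may always assume $\lambda=-1$. The following bound is needed only in case (ii).

\begin{lemma}\label{apriori}
There are $\alpha_1,C>0$, depending on $N$ and $\gamma$, such that for $\alpha\le\alpha_1$ every equilibrium with $\lambda=-1$ satisfies $s+|j|\le C$.
\end{lemma}

\begin{proof}
By Lemma \ref{reg} it is enough to show that $m^\alpha\le4$. Otherwise we rescale so that $\sup m^\alpha=1$ and $-\frac14<\lambda<0$. Then $K$ in Lemma \ref{reg} does not depend on $\alpha$. Hence $m^\alpha\ge\frac12$, and so $\Delta u\ge\frac14$, on a ball of radius $R=\log(3/2)/(K\alpha)$ centered at a point where $m^\alpha\ge\frac34$. The divergence theorem gives $R\le4NK$, which is false for small $\alpha$.
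\end{proof}

\subsection{The radial ground state}\label{s:radial}

Under \eqref{sub}, equation \eqref{plap} has a nontrivial, nonnegative, radial and nonincreasing solution $v\in C^1$ tending to zero at infinity \cite{GST}. It is positive by the strong maximum principle \cite{V}. We fix one such solution; its uniqueness is not used. The function $r^{N-1}|v'|^{\gamma'-1}$ vanishes at $r=0$, and its derivative has the sign of $v-1$. Hence $v'<0$ for $r>0$. Put
\[
Q=v^{\gamma'},\qquad U'=(-Q'/Q)^{\gamma'-1},\qquad U(0)=0.
\]
Then $(U,Q,-1)$ solves the two equations in \eqref{mfg} with $j=0$, and $U'$ is bounded by Lemma \ref{reg}.

We use $\tau=\log(Q(0)/Q)\in[0,\infty)$ as independent variable and denote $d/d\tau$ by a dot. Thus $d\tau/dr=(U')^{\gamma-1}$. Through $m=Q(0)e^{-\tau}$ we regard $g,G,P$ as functions of $\tau$, so that $\dot G=-P$ and $\dot P=-\alpha P$. Define
\[
H_0=\frac{(U')^\gamma}\gamma,\qquad \kappa=\frac{U'}r,\qquad \theta=-\frac{\dot\kappa}\kappa,\qquad\eta=\frac{H_0+G}{\kappa},\qquad \kappa_0=\kappa(0)=\frac{g(0)}N,
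\]
and
\begin{equation}\label{defs}
\Theta=1+\gamma\theta,\qquad a=\kappa-\gamma\theta H_0,\qquad \mu=1-\frac{\eta\Theta}N .
\end{equation}
One has $\dot H_0=U''=a$, and $U''+(N-1)\kappa=H_0+g$. This gives
\begin{equation}\label{ode}
\Theta H_0=N\kappa-g,\qquad \dot\eta=(1+\theta)\eta-(N-1).
\end{equation}
We also set $\omega=N-1-\eta$, $\sigma=H_0/\kappa$ and $\beta=P/\kappa$. Then
\begin{equation}\label{ode2}
\gamma\theta\sigma=1+\omega-\beta,\qquad\dot\sigma=1-(\gamma-1)\theta\sigma,\qquad\dot\beta=(\theta-\alpha)\beta,\qquad\dot\omega=\omega-\theta\eta .
\end{equation}
Differentiating the first relation we find $-\gamma\sigma\dot\theta=\cB$, where
\begin{equation}\label{B}
\begin{split}
\cB&=(\theta\eta-\omega)+\theta\big(1-(\gamma-1)\omega\big)-(\alpha-\gamma\theta)\beta\\
&=(N+\gamma)\theta-\alpha-(1+\alpha)\omega+\gamma\theta\sigma(\alpha-\gamma\theta).
\end{split}
\end{equation}

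\begin{lemma}\label{radial}
The function $\theta$ is continuous on $[0,\infty)$. As $\tau\to\infty$ we have $\theta\to0$ and $H_0\to1$. In particular $Q$ decays exponentially and $1/\kappa\le C(1+\tau)$. Moreover:
\begin{itemize}
\item[(a)] $0<\theta<\alpha/\gamma$, $\ \frac{N-1}{1+\max\theta}\le\eta<N-1$, $\ \dot\sigma>0$, and $H_0\le1+(N-1)\kappa_0$;
\item[(b)] at a maximum point of $\theta$ we have $(N+\gamma)\theta\le\alpha+(1+\alpha)\omega$;
\item[(c)] $\alpha/N<\kappa_0\le C\alpha$ and $\mu\ge1/C$. The constant $C$ can be chosen uniformly when $(\gamma,\alpha)$ stays in a compact subset of $\{\gamma>1,\ \alpha\ge0,\ \alpha(N-\gamma')<\gamma'\}$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf Step 1: the endpoints.} The function $H_0+G$ is bounded, and its derivative is $H_0+G-(N-1)\kappa$. Hence
\begin{equation}\label{rep}
H_0(\tau)+G(\tau)=(N-1)\int_\tau^\infty e^{\tau-t}\kappa(t)\,dt .
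\end{equation}
In particular $G(0)>0$, so that $N\kappa_0=(1+\alpha)G(0)+\alpha>\alpha$. As $\tau\to\infty$ we have $\kappa\to0$. Thus $H_0\to1$ by \eqref{rep}, and $\theta\to0$ by \eqref{ode}. Then $\omega\to0$ by \eqref{rep}, and $\beta\to0$ by \eqref{ode2}. It follows from \eqref{ode2} that $\theta>0$ for large $\tau$.

As $r\to0$ we have $\tau\sim\kappa_0^{\gamma-1}r^\gamma/\gamma$, $H_0\sim\kappa_0\tau$, and
\[
\Delta U=N\kappa_0+\big(\kappa_0-(1+\alpha)P(0)\big)\tau+o(\tau).
\]
Now $\gamma\theta H_0=N\kappa-\Delta U$, and $N\kappa$ is the mean value of $\Delta U$ on $B_r$. Therefore $\theta$ has a limit at $0$, given by
\begin{equation}\label{theta0}
(N+\gamma)\theta(0)=(1+\alpha)\beta(0)-1 .
\end{equation}
Since $\beta(0)=1+\omega(0)$, this means that $\cB(0)=0$.

\smallskip
\noindent{\bf Step 2: $\theta>0$.} Otherwise $\theta$ has a largest zero $\tau_*$. By \eqref{rep}, $\omega(\tau_*)>0$, so $\beta(\tau_*)=1+\omega(\tau_*)>1$. By \eqref{theta0}, $\tau_*>0$. At every positive zero of $\theta$ we have $\gamma\sigma\dot\theta=(1+\alpha)\beta-1$. Hence $\theta<0$ on a maximal interval $(\tau_{**},\tau_*)$. There $\beta$ decreases, so $\beta(\tau_{**})>1$. If $\tau_{**}=0$ this gives $\theta(0)>0$, and if $\tau_{**}>0$ it gives $\dot\theta(\tau_{**})>0$. Both are impossible. The bounds on $\eta$ and $H_0$ in (a) now follow from \eqref{rep}.

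\smallskip
\noindent{\bf Step 3: $\theta<\alpha/\gamma$.} A direct computation gives
\[
\frac d{dr}\Big[r^{N-1}Q\,U'\,(\eta-N+\gamma')\Big]=r^{N-1}Q\Big[\Big(\gamma'-\frac{N\alpha}{1+\alpha}\Big)Q^\alpha-\gamma'\Big].
\]
The function differentiated on the left vanishes at $r=0$ and at infinity. By \eqref{sub}, the last factor on the right is strictly decreasing. Hence $\eta>N-\gamma'$, that is, $(\gamma-1)\omega<1$. By \eqref{ode2},
\begin{equation}\label{sigmadot}
\gamma'\dot\sigma=\gamma'-\gamma\theta\sigma=\eta-N+\gamma'+\beta>0 .
\end{equation}
At a maximum point of $\theta$ we have $\cB=0$ and $\theta\eta-\omega=(1+\theta)\eta-(N-1)\ge0$. The first line of \eqref{B} then gives $\gamma\theta<\alpha$, and the second line gives (b).

\smallskip
\noindent{\bf Step 4: proof of (c).} Let $G(\tau_G)=0$. On $[0,\tau_G]$ we have $\sigma\le\eta<N-1$. By \eqref{sigmadot}, on this interval $\gamma'\dot\sigma\ge\gamma'-\alpha\sigma$ and $\gamma'\dot\sigma\ge\sigma-N+\gamma'$. Hence
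\[
(1+\alpha)\gamma'\dot\sigma\ge\gamma'-\alpha(N-\gamma'),
\]
so that $\tau_G\le C$ and $N\kappa_0=(1+\alpha)e^{\alpha\tau_G}-1\le C\alpha$. Next, by \eqref{ode},
\[
N\mu\kappa=g-\Theta G=\alpha+(\alpha-\gamma\theta)G=P-\gamma\theta G .
\]
If $G\ge0$, then $N\mu\ge\alpha/\kappa_0$. If $-1<G<0$, then $N\mu\ge\beta$ and $N\mu\kappa\ge\gamma\theta$. In this case $1<\beta+\gamma\theta\sigma\le N\mu(1+H_0)\le C\mu$.
\end{proof}

\section{An integral identity with radial weights}

From now on $(u,m,-1)$ is an arbitrary equilibrium, and
\[
\tau(x)=\log\frac{Q(0)}{m(x)},\qquad\text{so that}\qquad \nabla\tau=s^{\gamma-2}\nabla u-j,\qquad\nabla u\cdot\nabla\tau=\gamma H+z .
\]
Functions of $\tau$ are always evaluated at $\tau(x)$. The function $\tau$ is bounded from below, but it may be negative. For $\tau<0$ we set
\begin{equation}\label{ext}
\theta=\alpha/\gamma\quad\text{in cases (i) and (ii)},\qquad\theta=0\quad\text{in case (iii)}.
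\end{equation}
We continue $\kappa$ by $\dot\kappa=-\theta\kappa$, and we define $H_0,\eta,\Theta,a,\mu$ for $\tau<0$ by \eqref{defs} and \eqref{ode}, with $\eta$ continuous. Since $g(0)=N\kappa_0$ and $\theta\le\alpha$,
\begin{equation}\label{H0neg}
e^{\alpha|\tau|}-1\le-\Theta H_0\le Q(0)^\alpha\big(e^{\alpha|\tau|}-1\big)\qquad\text{for }\tau<0 .
\end{equation}
For all $\tau$ we put
\[
\rho=H_0+G-\eta\kappa,\qquad\varphi=\frac\theta\kappa\Big(\frac\gamma2H_0+\rho\Big).
\]
For $\tau\ge0$ we have $\rho=0$ and $0\le 2\varphi=\gamma\theta\sigma<1+\omega$.

We shall compose piecewise $C^1$ functions with $\tau$ and $s$. The gradient of a Lipschitz function vanishes almost everywhere on each of its level sets, so at a corner either one-sided derivative may be used. Pointwise statements below hold almost everywhere.

\subsection{The identity}

The distance from the radial solution is measured by
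\[
\delta=H-H_0,\qquad E=D^2u-\kappa I+\theta\,\nabla u\otimes\nabla\tau=\kappa\,D\Big(\frac{\nabla u}\kappa-x\Big).
\]
Let $S$ be the traceless symmetric part of $E$, and let $X=\tr E$. By \eqref{ode},
\begin{equation}\label{X}
X=\Theta\delta+\theta z .
\end{equation}

\begin{proposition}\label{identity}
The vector field
\[
Z=\frac m\kappa\Big[(H+G+\eta\kappa)\nabla u-\frac{s^2}2\,j-\frac\eta{N-1}\big(\Delta u\,\nabla u-D^2u\nabla u\big)\Big]
\]
satisfies $|Z|\le C(1+|x|)m$ and
\begin{equation}\label{divZ}
\di Z=m(\cR+\varphi z)+m\big[N(H+G)-(N-1)(\gamma H+z)\big],
\end{equation}
where
\begin{gather}
\kappa\cR=\frac\eta{N-1}|S|^2+\cP+\Theta\rho\,\delta+\frac\theta2\Big(1-\frac{\eta\theta}{N-1}\Big)\big(s^2|j|^2-z^2\big),\label{R}\\
\cP=X\delta-\frac\eta NX^2+\frac\theta2z(z+\gamma\delta).\notag
\end{gather}
The last term in \eqref{divZ} is integrable and has zero integral.
\end{proposition}

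\begin{proof}
The bound on $Z$ follows from Lemmas \ref{reg} and \ref{radial}. The last assertion follows from \eqref{three}, because $H+G=\Delta u-P$. Put
\[
\tilde E=E+\kappa I,\qquad\tilde X=\tr\tilde E=\Delta u+\theta\nabla u\cdot\nabla\tau,\qquad\Gamma=\nabla\tau\cdot(\Delta u\,\nabla u-D^2u\nabla u).
\]
The first equation of the system gives $\nabla(m(H+G))=m\,s^{\gamma-2}D^2u\nabla u-m\,\Delta u\nabla\tau$. Together with $\di(mj)=0$, this yields
\[
\di\Big(\frac m\kappa\Big[(H+G)\nabla u-\frac{s^2}2j\Big]\Big)=\frac m\kappa\Big[(H+G)\tilde X-\Gamma-\frac\theta2s^2j\cdot\nabla\tau\Big].
\]
Next we use the equation for $\eta$ in \eqref{ode} and the identities
\[
\di(\Delta u\nabla u-D^2u\nabla u)=(\Delta u)^2-|D^2u|^2,\qquad\tilde X^2-\tr\tilde E^2=(\Delta u)^2-|D^2u|^2+2\theta\Gamma .
\]
They give
\begin{gather*}
\di(m\eta\nabla u)=m\big[\eta\tilde X-(N-1)(\gamma H+z)\big],\\
\di\Big(\frac{m\eta}\kappa(\Delta u\nabla u-D^2u\nabla u)\Big)=\frac m\kappa\big[\eta(\tilde X^2-\tr\tilde E^2)-(N-1)\Gamma\big].
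\end{gather*}
In $\di Z$ the terms containing $\Gamma$ cancel. We substitute $\tilde X=X+N\kappa$ and
\[
\tr\tilde E^2-\tilde X^2=\tr E^2-X^2-2(N-1)\kappa X-N(N-1)\kappa^2 .
\]
We find that $\di Z$ is the sum of the last term in \eqref{divZ} and of
\[
\frac m\kappa\Big[\frac\eta{N-1}(\tr E^2-X^2)+X(H+G-\eta\kappa)-\frac\theta2s^2j\cdot\nabla\tau\Big].
\]
The antisymmetric part of $E$ is that of $-\theta\nabla u\otimes j$. Hence
\[
\tr E^2=|S|^2+\frac{X^2}N-\frac{\theta^2}2(s^2|j|^2-z^2).
\]
Finally $H+G-\eta\kappa=\delta+\rho$ and $-s^2j\cdot\nabla\tau=s^2|j|^2+\gamma Hz$. With \eqref{X} we obtain \eqref{divZ}.
\end{proof}

\begin{lemma}\label{coerc}
At points where $\eta>0$, $\mu>d^2\theta/8$, $d\theta\le1$ and $\rho\delta\ge0$, we have
\[
\kappa\cR\ge\frac\eta{N-1}|S|^2+\Big(\mu-\frac{d^2\theta}8\Big)\delta^2 .
\]
\end{lemma}

\begin{proof}
Since $\mu>0$ and $N-(N-1)\gamma\le d$, we have $\eta\theta\le N\theta/\Theta\le N-1$. So the last term in \eqref{R} is nonnegative. Put $\mu'=\mu-d^2\theta/8$ and $z'=z+\frac{\gamma-2}2X$. By \eqref{X},
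\[
\Theta\cP=\mu X^2+\frac{\gamma-2}2\theta Xz+\frac\theta2z^2=\mu'X^2+\frac\theta2z'^2,\qquad\Theta\delta=\Big(1+\frac{\gamma-2}2\theta\Big)X-\theta z' .
\]
By the Cauchy--Schwarz inequality and $\mu\le1$,
\[
\mu'\Theta^2\delta^2\le\Big[\Big(1+\frac{\gamma-2}2\theta\Big)^2+2\theta\mu'\Big]\Theta\cP=\big[1+(\gamma-2+2\mu)\theta\big]\Theta\cP\le\Theta^2\cP .\qedhere
\]
\end{proof}

We also need to express $\nabla s=D^2u\,\nu$ in these variables. Taking the symmetric part of $E$, we get
\[
D^2u\,\nu=S\nu+\Big(\kappa+\frac XN-\gamma\theta H-\frac\theta2z\Big)\nu+\frac\theta2sj .
\]
By \eqref{X} and $z=-s\,j\cdot\nu$, it follows that
\begin{equation}\label{hess}
j\cdot D^2u\,\nu=j\cdot S\nu+(a+\ell\delta)\,j\cdot\nu+\vartheta\,\theta s|j|^2,\qquad\ell=\frac\Theta N-\gamma\theta,
\end{equation}
for some $\vartheta=\vartheta(x)\in[\frac12,1-\frac1N]$.

\subsection{A test function for the current}\label{s:corr}

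For $H_*>0$ let $s_*=(\gamma H_*)^{1/\gamma}$ and $k_*=s_*^{2-\gamma}$. Then
\begin{equation}\label{sinh}
|s-k_*s^{\gamma-1}|\le d\,s_*^{1-\gamma}|H-H_*|=d\sqrt{\frac{k_*}{\gamma H_*}}\;|H-H_*| .
\end{equation}
Indeed, by scaling we may take $s_*=1$. After division by $2s^{\gamma/2}$, the inequality reads $\sinh(dt)\le\frac d\gamma\sinh(\gamma t)$ with $t=\frac12|\log s|$. This is true because $d\le\gamma$. Define
\[
O[H_*]=j\cdot(\nabla u-k_*\nabla\tau)=k_*|j|^2+(s-k_*s^{\gamma-1})\,j\cdot\nu .
\]
By \eqref{sinh},
\begin{equation}\label{O}
\big|O[H_*]-k_*|j|^2\big|\le d\sqrt{\frac{k_*}{\gamma H_*}}\;|H-H_*|\,|j|,\qquad O[H_*]\ge-\frac{d^2(H-H_*)^2}{4\gamma H_*}.
\end{equation}
We write $O=O[\,|H_0|\,]$ and $w=(\gamma|H_0|)^{2/\gamma-1}$, and we note that $\big|H-|H_0|\big|\le|\delta|$. Near $\tau=0$, $O$ and $w$ will occur only multiplied by functions bounded by $C|H_0|$. Such products are set equal to $0$ at $\tau=0$.

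The error in \eqref{O} is singular as $H_0\to0$, so a different construction is needed near $\tau=0$. Fix a number $\bar\theta\ge\max_{[0,\infty)}\theta$ and put
\[
h_1=\frac1{2(\gamma+1)\bar\theta},\qquad H_1=h_1\kappa_0,\qquad s_1=(\gamma H_1)^{1/\gamma},\qquad k_1=s_1^{2-\gamma}.
\]
Start from $\tau=0$. As long as $H_0\le H_1$ and $a\ge\kappa/2$, we have $\dot\kappa\ge-2\bar\theta\dot H_0$. Hence $\kappa\ge\kappa_0-2\bar\theta H_0\ge2\gamma\bar\theta H_1$, and so $a>\kappa/2$ while $H_0<H_1$. Therefore $H_0$ increases up to $H_1$, which it reaches at some $\tau_1>0$. On $[0,\tau_1]$ we obtain
\begin{equation}\label{inner}
\frac{\gamma\kappa_0}{\gamma+1}\le\kappa\le\kappa_0,\qquad a\ge\kappa-\gamma\theta H_1\ge\frac\kappa2,\qquad0\le\kappa_0-a\le(\gamma+2)\bar\theta H_0 .
\end{equation}
Since $\sigma$ is increasing, we also have
\begin{equation}\label{outer}
H_0\ge h_1\kappa\qquad\text{for }\tau\ge\tau_1 .
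\end{equation}
Define
\[
k(s)=\frac{s_1^2-s^2}{2(H_1-H)}\quad\text{for }s<s_1,\qquad k(s)=k_1\quad\text{for }s\ge s_1,\qquad k_0=k(0)=\frac\gamma2k_1 .
\]

\begin{lemma}\label{klem}
The function $k$ is Lipschitz and monotone. For $s<s_1$,
\begin{equation}\label{k1}
s-ks^{\gamma-1}=k'\,(H-H_1),\qquad k'^2\le\frac{d^2k}{2\gamma H_1},\qquad-sk'\le(\gamma-2)_+k .
\end{equation}
For all $s\ge0$,
\begin{equation}\label{k2}
s^{\gamma-1}|k-k_0|\le\frac{\gamma d}2\,s_1^{1-\gamma}H .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $\gamma\ne2$. The identity in \eqref{k1} follows by differentiation. For $s<s_1$, $k$ is the mean value of $t\mapsto(\gamma t)^{2/\gamma-1}$ on $[H,H_1]$. This function is decreasing and convex if $\gamma>2$, and increasing and concave if $\gamma<2$. Hence $k$ is monotone and, by Jensen's inequality, $k=k_*$ for some $H_*\in(H,\frac{H+H_1}2]$. The quotient $(H_*-H)^2/H_*$ increases with $H_*$, so \eqref{sinh} gives
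\[
(s-ks^{\gamma-1})^2\le\frac{d^2k}{\gamma}\,\frac{(H_*-H)^2}{H_*}\le\frac{d^2k}{2\gamma H_1}(H_1-H)^2 .
\]
This is the bound on $k'$. If $\gamma<2$ then $k'\ge0$. If $\gamma>2$ then $k\ge k_1$, and $s|k'|\le d\sqrt{kk_1/2}\le dk$. To prove \eqref{k2} take $s_1=1$. For $s<1$ we have
\[
s^{\gamma-1}(k-k_0)=\frac\gamma2s^\gamma\,\frac{s^{\gamma-1}-s}{1-s^\gamma},
\]
and we apply \eqref{sinh}. For $s\ge1$ the left hand side of \eqref{k2} is $\frac d2s^{\gamma-1}\le\frac d2s^\gamma$.
\end{proof}

We now define a continuous function $\Psi(\tau,s)$ and compute
\[
\cF=j\cdot\nabla\big(u-\Psi(\tau,s)\big).
\]

\noindent{\bf The region $\tau\ge\tau_1$.} We take $\Psi=\int_{\tau_1}^\tau w$. Then $\cF=O$.

\smallskip
\noindent{\bf The region $0\le\tau\le\tau_1$.} We take
\[
\Psi=-\frac{H_1-H_0}{\kappa_0}\,k(s)-\int_\tau^{\tau_1}\Big(1-\frac a{\kappa_0}\Big)w .
\]
Since $\dot H_0=a$,
\begin{equation}\label{Fin}
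\cF=\Big(1-\frac a{\kappa_0}\Big)O+\mathcal I,\qquad\kappa_0\mathcal I=a\,j\cdot(\nabla u-k\nabla\tau)+(H_1-H_0)k'\,j\cdot D^2u\,\nu .
\end{equation}
If $s\ge s_1$, then
\begin{equation}\label{Ibig}
\mathcal I=\frac a{\kappa_0}O[H_1]\qquad\text{and}\qquad0\le H-H_1\le\delta .
\end{equation}
If $s<s_1$, then \eqref{hess} and the identity in \eqref{k1} give
\[
\kappa_0\mathcal I=\big[ak+(H_1-H_0)\vartheta\theta sk'\big]|j|^2+k'\big[(a+\ell(H_1-H_0))\,\delta\,j\cdot\nu+(H_1-H_0)\,j\cdot S\nu\big].
\]
The point of the construction is that every term linear in $j$ now carries a factor $\delta$ or $S$, with a bounded coefficient. By \eqref{k1},
\begin{equation}\label{Ismall}
\kappa_0\mathcal I\ge a'k|j|^2-d\sqrt{\frac k{2\gamma H_1}}\,\big[(a+|\ell|H_1)|\delta|+H_1|S\nu|\big]\,|j| ,
\end{equation}
where $a'=a-\vartheta(\gamma-2)_+\theta(H_1-H_0)$. By \eqref{inner}, $a'\ge\kappa-\gamma\theta H_1\ge\kappa/2$.

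\smallskip
\noindent{\bf The region $\tau<0$.} We take
\begin{equation}\label{Psineg}
\Psi=\Psi(0,0)+k_0\tau-h_1\chi(\tau)\,(k(s)-k_0).
\end{equation}
In case (iii) we use this formula for all $\tau<0$, with $\chi=1$. In cases (i) and (ii) we use it for $-1\le\tau<0$, with $\chi=1+\tau$. For $\tau<-1$ we then continue by $\Psi=\Psi(-1,0)-\int_\tau^{-1}w$, so that $\cF=O$ there.

Where \eqref{Psineg} is used, \eqref{hess} and \eqref{k1} give
\begin{equation}\label{Fneg}
\cF=A_1|j|^2+A_2\,j\cdot\nu+h_1\chi k'\,j\cdot S\nu ,
\end{equation}
with
\begin{align*}
A_1&=k_0-h_1\dot\chi(k-k_0)+h_1\chi\vartheta\theta sk',\\
A_2&=(1+h_1\dot\chi)s^{\gamma-1}(k-k_0)+
\begin{cases}
k'\big[H+h_1\big(\chi(a+\ell\delta)-\kappa_0\big)\big]&\text{if }s<s_1,\\
s-k_1s^{\gamma-1}&\text{if }s\ge s_1 .
\end{cases}
\end{align*}
Put $K_0=d\sqrt{k_0/(\gamma H_1)}$. By \eqref{sinh} and Lemma \ref{klem},
\begin{equation}\label{K0}
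s^{\gamma-1}|k-k_0|\le\sqrt{\frac\gamma2}\,K_0H,\qquad|k'|\le\frac{K_0}{\sqrt{\min\{2,\gamma\}}},\qquad|s-k_1s^{\gamma-1}|\le\sqrt{\frac2\gamma}\,K_0H\ \text{ if }s\ge s_1 .
\end{equation}

\subsection{A criterion for rigidity}

For a constant $c>0$ set
\[
\cQ=\cR-\varphi O+c\,\cF .
\]

\begin{proposition}\label{crit}
Suppose that for some $c>0$ we have $\cQ\ge0$, with equality only at points where $\tau\ge0$, $\delta=0$, $S=0$ and $j=0$. Then $m=Q(\cdot-x_0)$ and $\nabla u=\nabla U(\cdot-x_0)$ for some $x_0\in\R^N$.
\end{proposition}

\begin{proof}
The function $\phi=c(u-\Psi(\tau,s))+\int_0^\tau\varphi w$ is locally Lipschitz on $\R^N$. It has at most linear growth, since $w$ and $\varphi$ are bounded on $[\tau_1,\infty)$. Moreover
\[
\varphi z+j\cdot\nabla\phi=-\varphi O+c\cF .
\]
By Proposition \ref{identity}, $\di(Z+\phi\,mj)$ is the sum of $m\cQ$ and of an integrable function with zero integral. Lemma \ref{cut} gives $\int m\cQ=0$. Hence $\tau\ge0$ everywhere, and $\delta$, $S$, $j$ vanish.

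Then $X=0$ by \eqref{X}, and $E$ is symmetric, so $E=0$. This means that $\nabla u=\kappa(\tau)(x-x_0)$ for some $x_0$. Let $r(\tau)$ be the radius at which $Q=Q(0)e^{-\tau}$. Since $\delta=0$, we have $s=U'(r(\tau))=\kappa(\tau)r(\tau)$. Therefore $|x-x_0|=r(\tau(x))$, which proves both claims.
\end{proof}

\section{Classification of equilibria}

It remains to verify the hypothesis of Proposition \ref{crit}.

\subsection{Nearly quadratic Hamiltonians and small exponents}

In this subsection $(\gamma,\alpha)$ lies in a compact set $\cK$ as in Lemma \ref{radial}(c), and constants depend only on $N$ and $\cK$. We take $\bar\theta=1+\alpha$. Then $h_1\le\frac14$, and the quantities $H_1$, $\kappa_0$, $\alpha$ are comparable to each other, and to $\kappa$ on $[-1,\tau_1]$. Put
\[
\cD=\frac{\delta^2+|S|^2}\kappa,\qquad W=\begin{cases}k_0&\text{if }-1\le\tau\le\tau_1,\\ w&\text{otherwise.}\end{cases}
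\]

\begin{lemma}\label{soft}
There are $c_*,C>0$ such that $\mu\ge c_*$, $\eta\ge(N-1)c_*$ and, if $\alpha(d+d^2)\le c_*$,
\begin{gather}
\cR\ge c_*\cD,\qquad\cF\ge c_*W|j|^2-Cd^2\cD,\qquad-\varphi O\ge-2\varphi_+w|j|^2-C\alpha d^2\cD,\label{soft1}\\
\varphi_+w\le CW\quad\text{for all }\tau,\qquad\varphi_+w\le C\alpha W\quad\text{for }\tau\le\tau_1 .\label{soft2}
\end{gather}
\end{lemma}

\begin{proof}
{\bf Step 1: the coefficients for $\tau<0$.} Here $\theta=\alpha/\gamma$ and $\Theta=1+\alpha$. By Lemma \ref{radial}(a) and \eqref{ode}, $\frac{N-1}{1+\theta}\le\eta\le\eta(0)$. Hence
\[
N\mu\ge N-(1+\alpha)\eta(0)=\frac\alpha{\kappa_0}\ge\frac1C,\qquad\Theta\rho=N\mu\kappa-\alpha\ge0 .
\]
The function $\rho/\kappa$ is bounded, vanishes at $0$ and has bounded derivative. Using also \eqref{H0neg}, we get
\begin{equation}\label{negest}
\frac\rho\kappa\le C\min\{1,|\tau|\}\le C\frac{|H_0|}\kappa\quad\text{for }\tau<0,\qquad\frac{|H_0|}\kappa\le C|\tau|\quad\text{for }-1\le\tau<0 .
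\end{equation}
Note that $\delta=H+|H_0|>0$ for $\tau<0$.

\smallskip
\noindent{\bf Step 2: the terms $\cR$ and $\varphi O$.} By Step 1 and Lemma \ref{radial}, $\mu$ and $\eta$ are bounded below for all $\tau$, and $\rho\delta\ge0$. Since $\theta\le\alpha$, Lemma \ref{coerc} gives the bound on $\cR$. For all $\tau$ we have $|\varphi|\le C\alpha|H_0|/\kappa$, so \eqref{O} gives the bound on $-\varphi O$. Moreover $\varphi\le N/2$ for $\tau\ge0$, and $\varphi\le\theta\rho/\kappa\le C\alpha$ for $\tau<0$. On $[-1,\tau_1]$ we have $|H_0|\le CH_1$, whence $|\varphi|w\le C\alpha|H_0|^{2/\gamma}/\kappa\le C\alpha k_0$. This proves \eqref{soft2}.

\smallskip
\noindent{\bf Step 3: the term $\cF$.} Outside $[-1,\tau_1]$ we have $\cF=O$, and $|H_0|\ge\kappa/C$ by \eqref{outer} and \eqref{negest}. So the claim follows from \eqref{O} and Young's inequality.

On $[0,\tau_1]$ the first term in \eqref{Fin} is at least $-Cd^2\cD$, by \eqref{inner} and \eqref{O}. The term $\mathcal I$ is estimated by \eqref{Ibig}, \eqref{Ismall} and Young's inequality, since $k$ is comparable to $k_0$.

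On $[-1,0)$ we use \eqref{Fneg}. We have $|k-k_0|\le k_0$, $h_1\le\frac14$ and $h_1\theta d\le\frac12$. Also $k\le k_0$ if $\gamma>2$. By \eqref{k1} it follows that $A_1\ge k_0/4$. By \eqref{negest}, $|\chi a-\kappa_0|\le C\kappa_0|\tau|\le C|H_0|$. Hence \eqref{K0} gives $|A_2|\le CK_0\delta$ and $|k'|\le CK_0$. Since $K_0^2\le Cd^2k_0/\kappa$, Young's inequality concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in cases (i) and (ii)]
By Lemma \ref{soft},
\begin{equation}\label{Qsoft}
\cQ\ge\big(c_*-C(\alpha+c)d^2\big)\cD+\big(cc_*W-2\varphi_+w\big)|j|^2 .
\end{equation}
Since $\cD>0$ for $\tau<0$, Proposition \ref{crit} applies as soon as $\cQ$ dominates a positive combination of $\cD$ and $|j|^2$.

In case (i) we take $\cK=[2-d_1,2+d_1]\times[0,\bar\alpha]$ with $d_1$ small. By \eqref{soft2} we can choose $c$ so large that the second coefficient in \eqref{Qsoft} is positive. Then we choose $d_0$ so small that Lemma \ref{soft} applies and the first coefficient is positive.

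In case (ii) we take $\cK=\{\gamma\}\times[0,\alpha_1]$ with $\alpha_1$ small, and we fix $c>0$ with $Ccd^2\le c_*/4$. For small $\alpha$, both coefficients in \eqref{Qsoft} are positive where $\tau\le\tau_1$, by \eqref{soft2}. They are also positive where $\tau>\tau_1$ and $\varphi\le cc_*/4$. It remains to consider the set
\[
\tau>\tau_1,\qquad\varphi>cc_*/4 .
\]
From now on constants may depend on $c$, but not on $\alpha$.

We claim that $1/C\le H_0\le C$ on this set. The upper bound is in Lemma \ref{radial}. If $G\le-\frac12$, then $H_0=\eta\kappa-G\ge\frac12$. If $G>-\frac12$, then $e^{\alpha\tau}\le2Q(0)^\alpha\le C$. Hence $\kappa\ge\kappa_0e^{-\alpha\tau/\gamma}\ge\alpha/C$, and $H_0=2\varphi\kappa/(\gamma\theta)\ge1/C$. This proves the claim. Consequently $W=w\ge1/C$ and $\theta/\kappa=2\varphi/(\gamma H_0)\le C$.

By Lemma \ref{apriori}, $s$ and $|j|$ are bounded independently of $\alpha$. Let $s_0=(\gamma H_0)^{1/\gamma}$, so that $|s^2-s_0^2|\le C|\delta|$. Inserting \eqref{X} in \eqref{R}, and using \eqref{O}, we obtain
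\begin{align*}
\kappa\cR&\ge\frac\eta{N-1}|S|^2+\Theta\mu\delta^2+\frac\theta2s^2|j|^2-C\theta|\delta||j|-C\theta^2|j|^2,\\
\kappa\varphi O&\le\frac\theta2s_0^2|j|^2+C\theta|\delta||j| .
\end{align*}
The leading terms in $j$ cancel up to $\frac\theta2|s^2-s_0^2||j|^2\le C\theta|\delta||j|$. By Young's inequality,
\[
\cR-\varphi O\ge\frac{c_*}2\cD-C\frac{\theta^2}\kappa|j|^2\ge\frac{c_*}2\cD-C\alpha|j|^2 .
\]
Adding $c\cF$, we get $\cQ\ge\frac{c_*}4\cD+(cc_*w-C\alpha)|j|^2$. The last coefficient is positive for small $\alpha$, and Proposition \ref{crit} applies.
\end{proof}

\subsection{An explicit range in the plane}

\begin{proof}[Proof of Theorem \ref{main} in case (iii)]
The value $\gamma=2$ is covered by case (i), so let $0<d\le1$. Put $\alpha_*=\frac12\min\{\gamma,\gamma'\}\in[\frac34,1)$. Since $N=2$, we have $|S|^2=2|S\nu|^2$ and $\vartheta=\frac12$.

\smallskip
\noindent{\bf Step 1: the constants.} At a maximum point of $\theta$ on $[0,\infty)$, Lemma \ref{radial}(a) gives $\omega\le\theta/(1+\theta)$. Then Lemma \ref{radial}(b) gives
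\[
(\gamma+1)\theta\le\alpha+\frac{\theta(\alpha-\theta)}{1+\theta}\le\frac65\alpha ,
\]
because $5\theta^2-4\alpha\theta+\alpha\ge0$ for $\alpha\le1$. So we may take
\[
\bar\theta=\frac{6\alpha_*}{5(\gamma+1)},\qquad h_1=\frac5{12\alpha_*}\le\frac59,\qquad c=\frac23 .
\]
For $\gamma\ge2$ we have $\gamma\bar\theta=\frac{3\gamma^2}{5(\gamma^2-1)}\le\frac45-\frac d8$, by convexity on $[2,3]$. For $\gamma\le2$ we have $\gamma\bar\theta=\frac{3\gamma^2}{5(\gamma+1)}\le\frac45-\frac{2d}5$. In both cases $\bar\theta\le\frac25$. Hence, for $\tau\ge0$,
\[
0<\omega<\tfrac13,\qquad\tfrac23<\eta<1,\qquad\varphi<c,\qquad0<\ell<\tfrac12,\qquad\mu>\tfrac12(1-\gamma\bar\theta)\ge\tfrac1{10}.
\]
In particular Lemma \ref{coerc} applies for $\tau\ge0$. Define
\[
\Lambda_1=\frac{cd^2}{4\gamma h_1}=\frac{d^2}{5\max\{1,\gamma-1\}}\le\frac d{10},\qquad\Lambda_0=\frac{cd^2(\gamma+2)\bar\theta}{4\gamma}=\frac{\gamma+2}{2(\gamma+1)}\Lambda_1 .
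\]
If $\gamma\ge2$, then $\Lambda_0=\frac d{10}\frac{\gamma^2-4}{\gamma^2-1}\le\frac d{16}$ and $\mu>\frac1{10}+\frac d{16}$. If $\gamma\le2$, then $\Lambda_0\le\frac d{10}$ and $\mu>\frac1{10}+\frac d5$. Therefore
\begin{equation}\label{gap}
\mu-\Lambda_0>\frac1{10}\ge\Lambda_1\qquad\text{for }\tau\ge0 .
\end{equation}

\smallskip
\noindent{\bf Step 2: the region $\tau\ge\tau_1$.} Here $\cQ=\cR+(c-\varphi)O$. For $\tau>0$ the loss in Lemma \ref{coerc} can be written as $\frac{d^2\theta}{8\kappa}=\frac{d^2\varphi}{4\gamma H_0}$. By \eqref{O} and \eqref{outer},
\[
\kappa\cQ\ge\eta|S|^2+\Big(\mu-\frac{cd^2\kappa}{4\gamma H_0}\Big)\delta^2\ge\eta|S|^2+(\mu-\Lambda_1)\delta^2 .
\]
So $\cQ\ge0$ by \eqref{gap}. If $\cQ=0$, then $\delta=0$ and $S=0$. In that case $\cQ\ge(c-\varphi)w|j|^2$, and $j=0$.

\smallskip
\noindent{\bf Step 3: the region $0\le\tau\le\tau_1$.} By \eqref{Fin},
\[
\cQ=\cR+\Big(c\Big(1-\frac a{\kappa_0}\Big)-\varphi\Big)O+c\,\mathcal I .
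\]
The coefficient of $O$ is nonnegative, because $a/\kappa_0\le a/\kappa=1-2\varphi$ and $c\ge\frac12$. We argue as in Step 2, using \eqref{inner} in place of \eqref{outer}. This gives
\begin{equation}\label{step3}
\kappa_0\cQ\ge\frac43|S\nu|^2+(\mu-\Lambda_0)\delta^2+c\kappa_0\mathcal I .
\end{equation}
At $\tau=0$ the term with $O$ is absent, and \eqref{step3} holds since $d^2\theta/8\le\Lambda_0$.

If $s\ge s_1$, then $c\kappa_0\mathcal I\ge-\Lambda_1\delta^2$ by \eqref{Ibig} and \eqref{O}, and we use \eqref{gap}.

If $s<s_1$, put $t=a/\kappa_0$. By \eqref{inner}, $t\in[\frac3{10},1]$. Moreover
\[
\frac{a'}{\kappa_0}\ge t-\frac{(\gamma-2)_+}{4(\gamma+1)}\ge t-\frac1{16}.
\]
We minimize the right hand side of \eqref{Ismall} in $|j|$ and apply the Cauchy--Schwarz inequality:
\[
-c\kappa_0\mathcal I\le\frac{\Lambda_1}{2(t-\frac1{16})}\Big[\Big(t+\frac5{18}\Big)|\delta|+\frac59|S\nu|\Big]^2\le\frac{10(t+\frac5{18})^2+\frac{25}{108}}{20(t-\frac1{16})}\Big(\frac{\delta^2}{10}+\frac43|S\nu|^2\Big).
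\]
The last quotient is convex in $t$, and it is less than $0.9$ at $t=\frac3{10}$ and at $t=1$.

In both cases \eqref{gap} and \eqref{step3} show that $\cQ\ge0$, and that $\cQ=0$ forces $\delta=0$ and $S=0$. Then $\mathcal I$ is bounded below by a positive multiple of $|j|^2$, so $j=0$.

\smallskip
\noindent{\bf Step 4: the region $\tau<0$.} Here $\theta=\varphi=0$, $\kappa=a=\kappa_0$, $\ell=\frac12$ and $\eta=1-\omega_0e^\tau\in(\frac23,1)$, where $\omega_0=\omega(0)$. Put
\[
Y=-H_0=Q(0)^\alpha(e^{-\alpha\tau}-1)>0,
\]
so that $X=\delta=H+Y$. Since $G=\eta(0)\kappa_0+Y/(1+\alpha)$, formula \eqref{R} becomes
\[
\kappa_0\cR=\eta|S|^2+(H+Y)\Big[\Big(1-\frac\eta2\Big)H+n\Big],\qquad n=\Big(\frac1{1+\alpha}-\frac\eta2\Big)Y-\omega_0\kappa_0(1-e^\tau).
\]
We have $\alpha Q(0)^\alpha=(1+\alpha)(1+\omega_0)\kappa_0$. We also have $e^{\alpha\tau}\le1-\alpha+\alpha e^\tau$, because $\alpha\le1$. Using this inequality twice,
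\[
\kappa_0(1-e^\tau)\le\frac Y{1+\alpha}\,\frac{\alpha(1-e^\tau)}{e^{-\alpha\tau}-1}\le\frac{Ye^{\alpha\tau}}{1+\alpha}\le\frac Y{1+\alpha}(1-\alpha+\alpha e^\tau).
\]
Consequently
\[
\frac nY\ge\frac{1-\alpha}{1+\alpha}\Big(\frac12-\omega_0\Big)+\omega_0e^\tau\Big(\frac12-\frac\alpha{1+\alpha}\Big)\ge\frac16\,\frac{1-\alpha_*}{1+\alpha_*}\ge\frac d{42},
\]
and so
\begin{equation}\label{gain}
\kappa_0\cR\ge\frac12H^2+\frac12HY+\frac d{42}Y^2+\frac43|S\nu|^2 .
\end{equation}

In \eqref{Fneg} we have $A_1=k_0$. For $s<s_1$ we have $A_2=s^{\gamma-1}(k-k_0)+k'[H+\frac{h_1}2(H+Y)]$. For $\frac32\le\gamma\le3$, both
\[
\sqrt{\frac\gamma2}+\frac{23}{18\sqrt{\min\{2,\gamma\}}}\qquad\text{and}\qquad\sqrt{\frac\gamma2}+\sqrt{\frac2\gamma}
\]
are less than $2.13$. Thus \eqref{K0} and $h_1\le\frac59$ give, for all $s$,
\[
|A_2|+h_1|k'||S\nu|\le K_0\big(2.13\,H+0.23\,Y+0.46\,|S\nu|\big).
\]
We minimize \eqref{Fneg} in $|j|$ and use $c\kappa_0K_0^2/(4k_0)=\Lambda_1\le d/10$. We obtain
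\begin{align*}
-c\kappa_0\cF&\le\frac d{10}\Big[\frac{21}{20}(2.13\,H+0.23\,Y)^2+21\,(0.46)^2|S\nu|^2\Big]\\
&\le0.48\,H^2+0.11\,HY+0.006\,d\,Y^2+0.45\,|S\nu|^2 .
\end{align*}
Comparing with \eqref{gain}, and recalling that $Y>0$, we get $\cQ>0$. The hypothesis of Proposition \ref{crit} is thus verified in all regions.
\end{proof}

\subsection{Consequences for ground states}

\begin{proof}[Proof of Corollary \ref{cor}]
The equilibrium with parameter $L$ has mass $L^{\gamma'/\alpha-N}\int Q$. This gives (a) and the first part of (b). For $\alpha=\gamma'/N$, by \cite[Theorem 1.2]{CKWZ} there is a classical solution of \eqref{mfg} with mass $M^*$ and exponentially decaying density. Hence $M^*=\int Q$.

We prove (c). By \cite[Theorem 1.3]{CC}, every sequence $\varepsilon\to0$ has a subsequence along which $(\bar u_\varepsilon,\bar m_\varepsilon)$ converges. After normalizing the constants, the limit $(\bar u,\bar m)$ is an equilibrium of \eqref{mfg} whose mass does not depend on the subsequence. The rescaling is centered at a minimum point of $u_\varepsilon$, so $\bar u(0)=0=\min\bar u$. In Theorem \ref{main} the mass determines $L$. Since $U$ has its only minimum at the origin, $x_0=0$ and $C=0$. All subsequences therefore have the same limit.
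\end{proof}

\end{document}
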